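\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-Linear Electrodynamics: Finite Forms of the First Law of Black Hole Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The First Law of Black Hole Mechanics compares solutions which are infinitesimally close. Here mass inequalities valid arbitrarily far from equilibrium are derived for a wide class of theories of non-linear electrodynamics, including Born-Infeld theory. Among all maximal initial data with a connected horizon of given area and charges, the static black hole is shown to be the unique configuration of least mass. For axi-symmetric data the bound $|J|\le C(M^2+b^{2/3}M^{4/3})$ is proved, where $1/b$ is the field strength at which non-linearity sets in and $C$ is a pure number. In Born-Infeld theory this is optimal up to the value of $C$. In particular there are uncharged black hole data with arbitrarily large $|J|/M^2$, and small Kerr black holes do not minimize the mass at fixed area and angular momentum. A Smarr formula for rotating black holes, with no volume integral and the same for every Lagrangian, is also obtained.
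\end{abstract}

PACS: 04.20.Ex; 04.40.Nr; 04.70.Bw; 11.10.Lm

\section{Introduction}

Born and Infeld modified Maxwell's equations at high field strength so that a point charge should have finite energy \cite{BorInf}. Their Lagrangian later reappeared in the effective action of open strings \cite{FraTse}, and it is now one of a large family of non-linear theories whose black holes have been studied. Rasheed \cite{Ras} showed that in these theories neighbouring stationary axi-symmetric black holes are related by the First Law
\be
\delta M=\frac{\kappa}{8\pi}\delta\cA+\Omega_H\delta J+\Phi_H\delta Q+\Psi_H\delta P,
\label{FL}
\ee
and he observed that its integrated form, Smarr's formula, is lost.

The First Law has since been extended to allow the coupling constants to vary \cite{ZhaGao,BokJurSmo,BarOrt} and has been given a physical process version \cite{BokJurSmo}. These are all first order statements. They say that a stationary black hole is a critical point of the mass at fixed $\cA$, $J$, $Q$ and $P$ (compare \cite{SudWal}), and they leave open whether it is a minimum. The non-perturbative bounds recently deduced from causality \cite{Abe,RusTow} compare static spherical solutions with one another. Rotating Born-Infeld black holes have been studied numerically \cite{CheWan} and in the extreme near-horizon limit, where non-trivial fields with no net charge were found \cite{HalHenKub}.

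In Einstein-Maxwell theory the global question has been answered. The Reissner-Nordstr\"om solution minimizes the mass at fixed area and charges \cite{Jan,HuiIlm,Gib,DisKhu}, and axi-symmetric black hole data obey Dain's inequality $|J|\le M^2$ \cite{Dai,ChrCos,KhuWei}. Recent preprints announce the charged inequality on non-maximal slices and the sharp Kerr-Newman inequality with area and angular momentum \cite{OAI}. These results rely on the Maxwell energy being quadratic in the fields. The only analogue for Born-Infeld fields which the author is aware of is a flat space bound involving the size of the region occupied by the field \cite{PenFal}.

Since (\ref{FL}) has the same form in every theory, one might expect the same of its global counterparts. It will be shown here that this is so for the area and the charges, but not for the angular momentum. For every theory satisfying the positivity and convexity conditions of section~2, all maximal initial data with a connected horizon obey
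\be
M\ge M_0(\cA,Q,P),
\label{Main1}
\ee
where $M_0$ is the mass of the static spherical black hole, and equality holds for that solution alone. No symmetry or smallness is assumed. Axi-symmetric maximal data for a single black hole obey
\be
|J|\le C\left(M^2+b^{2/3}M^{4/3}\right),
\label{Main2}
\ee
where $b$ is the length scale of the non-linearity and $C$ is a pure number, the same for all theories. In Born-Infeld theory neither term of (\ref{Main2}) can be improved by more than a constant factor. Thus Dain's inequality is false in that theory. Moreover, sufficiently small Kerr black holes of any given non-zero spin $J/M^2$ are not the states of least mass, although they satisfy (\ref{FL}).

The proof of (\ref{Main1}) follows Jang's method \cite{Jan}, the new ingredient being a pointwise inequality which comes from Lorentz invariance. The proof of (\ref{Main2}) needs a different method from Dain's, because the mass functional is no longer the energy of a harmonic map. Both results are restricted to maximal slices and to one black hole, and the best value of $C$ is not determined.

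Section~2 describes the class of theories and derives the properties of the energy density which are needed. The inequality (\ref{Main1}) is proved in section~3 and (\ref{Main2}) in section~4. Section~5 treats Born-Infeld theory and constructs the data which show that (\ref{Main2}) is optimal. In section~6 a Smarr formula valid for all Lagrangians is derived for stationary rotating black holes, and scalar fields are considered briefly in section~7.

Units are Gaussian, with $G=c=1$. The letter $C$ denotes positive numbers which may change from line to line and which depend neither on the data nor on the theory.

\section{Non-Linear Electrodynamics}

With the conventions of \cite{Ras}, the action is $\int d^4x\sqrt{g}\,(R+L_F)$, where $L_F$ is a function of the invariants $F^2$ and $F\star F$. In terms of the fields $\bE$ and $\bB$ seen by an observer, define
\be
\bD=\frac14\frac{\partial L_F}{\partial\bE},\qquad
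\bH=-\frac14\frac{\partial L_F}{\partial\bB},\qquad
\eps=\bE\cdot\bD-\tfrac14L_F .
\ee
The energy density is $\eps/4\pi$ and the momentum density is $\bD\times\bB/4\pi$. As a function of $\bD$ and $\bB$, $\eps$ satisfies $d\eps=\bE\cdot d\bD+\bH\cdot d\bB$. Since $L_F$ depends only on $\bE^2-\bB^2$ and $\bE\cdot\bB$, there are scalar functions $\sigma$ and $\tau$ of the fields such that
\be
\bD=\sigma\bE+\tau\bB,\qquad \bH=\sigma\bB-\tau\bE .
\label{Const}
\ee
It is useful to have a symbol for the energy of parallel fields. For any unit vector $\bn$ let
\be
V(x,y)=\eps(x\bn,y\bn).
\ee
Two assumptions will be made.
\begin{itemize}
\item[(A)] $\eps$ is a smooth function defined for all $\bD$ and $\bB$, it is asymptotic to $\frac12(\bD^2+\bB^2)$ for weak fields, and $\sigma>0$.
\item[(B)] $V$ is strictly convex.
\end{itemize}
The condition $\sigma\ge0$ is the Null Energy Condition \cite{BokJurSmo}. To interpret (B), write (\ref{Const}) as $(\bE,\bH)=\mathcal{M}(\bD,\bB)$, where $\mathcal{M}$ is a positive symmetric $2\times2$ matrix of unit determinant. Linearizing the field equations about uniform parallel fields, one finds that the squared speeds of waves travelling at right angles to the background are the eigenvalues of $\mathcal{M}^{-1}V''$. So (B) holds whenever these speeds are real and non-zero. Note that $\eps$ itself is not assumed to be convex, and in Born-Infeld theory it is not. Duality invariance is not assumed either.

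Let $\Pi$ be any orthogonal projection of $\mathbb{R}^3$. Equation (\ref{Const}) gives
\be
\bE\cdot\Pi\bD+\bH\cdot\Pi\bB=\frac1\sigma|\Pi(\bD-\tau\bB)|^2+\sigma|\Pi\bB|^2\ge2|\Pi\bD\times\Pi\bB| ,
\label{Proj}
\ee
and the left hand side is strictly positive unless $\Pi\bD=\Pi\bB=0$. First take $\Pi$ to be the projection orthogonal to $\bn$. If the transverse parts of both fields are multiplied by $t$, then the left hand side of (\ref{Proj}) is $t\,d\eps/dt$. Integrating from $t=0$ to $t=1$ gives
\be
\eps(\bD,\bB)\ge V(D_n,B_n),
\label{Normal}
\ee
where $D_n=\bD\cdot\bn$ and $B_n=\bB\cdot\bn$. Equality holds only if both fields are parallel to $\bn$. Next take $\Pi=1$. Then $\frac{d}{dt}\eps(t\bD,t\bB)\ge2t|\bD\times\bB|$, and so
\be
\eps\ge|\bD\times\bB| .
\label{DEC}
\ee

Finally, put $s=\sqrt{x^2+y^2}$. By (A) there is an $s_0>0$ such that $V\ge s^2/4$ for $s\le s_0$, and convexity then gives $V\ge s_0s/4$ for $s\ge s_0$. Hence there is a constant $b\ge0$, for example $4/s_0$, such that
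\be
\sqrt{x^2+y^2}\le2\sqrt{V(x,y)}+b\,V(x,y)\qquad\hbox{for all }x,y.
\label{Growth}
\ee
Any such constant may be used in (\ref{Main2}). In Maxwell theory one may take $b=0$, and in Born-Infeld theory the usual parameter $b$.

An initial data set consists of a 3-manifold $\Sigma$ with a metric $g_{ij}$, a second fundamental form $K_{ij}$ and fields $\bD$ and $\bB$, all smooth. It is maximal if $g^{ij}K_{ij}=0$. In that case, with $R$ now the scalar curvature of $\Sigma$ and a suitable sign convention for $K_{ij}$, the constraints are
\be
R=K_{ij}K^{ij}+4\eps,\qquad \nabla^jK_{ij}=2(\bD\times\bB)_i,\qquad \nabla\cdot\bD=\nabla\cdot\bB=0 .
\label{Constraints}
\ee
In an asymptotically flat end it is assumed that $g_{ij}-\delta_{ij}=O(r^{-1})$ and that $K_{ij}$, $\bD$ and $\bB$ are $O(r^{-2})$, with the corresponding decay of derivatives. $M$ denotes the ADM energy, and $4\pi Q$ and $4\pi P$ are the fluxes of $\bD$ and $\bB$ at infinity.

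\section{First Law}

In this section (\ref{Main1}) will be derived. The manifold $\Sigma$ is assumed to be connected and complete, with one asymptotically flat end. Its boundary is a compact connected minimal surface $\cH$, the horizon, of area $\cA=4\pi r_+^2$, and it contains no other compact minimal surface, embedded or immersed.

The basic example is a constant time slice of the static spherical black hole
\begin{gather}
ds^2=-\Big(1-\frac{2\mu}{r}\Big)dt^2+\Big(1-\frac{2\mu}{r}\Big)^{-1}dr^2+r^2d\Omega^2,\nonumber\\
\bD=\frac{Q}{r^2}\bn,\qquad\bB=\frac{P}{r^2}\bn,\qquad
\mu'(r)=r^2V\Big(\frac{Q}{r^2},\frac{P}{r^2}\Big),
\label{Static}
\end{gather}
where $\bn$ is the unit radial vector and $\mu(r_+)=r_+/2$. Its mass is
\be
M_0(\cA,Q,P)=\frac{r_+}{2}+\int_{r_+}^\infty dr\,r^2V\Big(\frac{Q}{r^2},\frac{P}{r^2}\Big).
\label{M0}
\ee
Since $V$ is convex and $V(0,0)=0$, $\mu'$ is a non-increasing function of $r$. Therefore $r_+$ is a non-degenerate outer horizon precisely when
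\be
\kappa=\frac{1}{2r_+}-r_+V\Big(\frac{Q}{r_+^2},\frac{P}{r_+^2}\Big)
\label{kappa}
\ee
is positive. Differentiating (\ref{M0}) gives $dM_0=\kappa\,d\cA/8\pi+\Phi_HdQ+\Psi_HdP$, where $\Phi_H$ and $\Psi_H$ are the integrals of $E_n$ and $H_n$ with respect to $r$ from $r_+$ to infinity.

Now consider general data. The following results of Huisken and Ilmanen \cite[sections 4, 5 and 7]{HuiIlm} will be used. The horizon is a sphere and minimizes area in its homology class. The weak inverse mean curvature flow starting from it gives, for each $r\ge r_+$, a connected $C^{1,\alpha}$ surface $S_r$ of area $4\pi r^2$ enclosing $\cH$. When $R\ge0$, their growth formula for the Hawking mass of $S_r$, together with the fact that its limit is at most $M$, gives
\be
M\ge\frac{r_+}{2}+\frac{1}{16\pi}\int_{r_+}^\infty dr\oint_{S_r}dA\left(R+\frac{2|\nabla k|^2}{k^2}+\frac12(k_1-k_2)^2\right).
\label{Geroch}
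\ee
Here $k_1$ and $k_2$ are the principal curvatures, $k=k_1+k_2$, and the gradient is taken along $S_r$.

By Gauss's theorem the mean values of the normal components $D_n$ and $B_n$ over $S_r$ are $Q/r^2$ and $P/r^2$. The constraints, the inequality (\ref{Normal}) and Jensen's inequality then give, in turn,
\be
\oint_{S_r}R\,dA\ge4\oint_{S_r}\eps\,dA\ge4\oint_{S_r}V(D_n,B_n)\,dA\ge16\pi r^2V\Big(\frac{Q}{r^2},\frac{P}{r^2}\Big).
\label{Jensen}
\ee
Substituting this into (\ref{Geroch}) shows that $M\ge M_0$.

Suppose that $M=M_0$. Then for almost every $r$ the last two terms of (\ref{Geroch}) vanish and each step of (\ref{Jensen}) is an equality. So on $S_r$ one has $K_{ij}=0$, the fields are normal, and by strict convexity $D_n=Q/r^2$ and $B_n=P/r^2$. It is shown in \cite[section 8]{HuiIlm} that the vanishing of $\nabla k$ for almost every $r$, together with the absence of other minimal surfaces, excludes jumps and makes the $S_r$ a smooth foliation with $k=k(r)>0$ for $r>r_+$. (This step was applied to Maxwell fields in \cite{DisKhu}.) By continuity the conditions just found hold for every $r$. As the leaves are umbilic, the metric is
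\be
g=\frac{4\,dr^2}{r^2k(r)^2}+r^2\gamma ,
\ee
where $\gamma$ is a fixed metric of area $4\pi$ on the sphere. The scalar curvature of $g$ is $r^{-2}$ times that of $\gamma$ plus a function of $r$. But $R=4V(Q/r^2,P/r^2)$ depends on $r$ alone, so $\gamma$ is the unit round metric. Writing $r^2k^2/4=1-2\mu/r$, one has $\mu(r_+)=r_+/2$ and $R=4\mu'/r^2$, which reproduces (\ref{Static}).

Thus the following finite form of the First Law has been established. {\em In any theory satisfying (A) and (B), maximal data with a connected horizon as above obey}
\be
M\ge\frac{r_+}{2}+\int_{r_+}^\infty dr\,r^2V\Big(\frac{Q}{r^2},\frac{P}{r^2}\Big),\qquad \cA=4\pi r_+^2,
\label{Finite}
\ee
{\em with equality only for a constant time slice of the static black hole (\ref{Static}).}

Along any differentiable family of such data through a static black hole, $M-M_0$ has a minimum there. Its derivative therefore vanishes, and this is (\ref{FL}) with $\Omega_H=0$, for perturbations which need be neither stationary nor axi-symmetric.

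The bound is sharp throughout the range of $\cA$, $Q$ and $P$ which can occur. Indeed, as in \cite{Gib}, the second variation of the area of $\cH$ under a unit normal displacement and the Gauss-Bonnet theorem give $\oint_\cH R\,dA\le8\pi$. By (\ref{Jensen}) this says that the expression (\ref{kappa}) is non-negative. So $(\cA,Q,P)$ are always the parameters of a static black hole, or of an extreme limit of them. In this range $M_0$ increases with $\cA$, and so (\ref{Finite}) also says that the static black hole has the greatest entropy for its mass and charges. Connectedness of $\cH$ cannot be dropped from (\ref{Finite}), even in Maxwell theory \cite{WeiYam}.

\section{Inclusion of Angular Momentum}

Without symmetry the mass does not bound the angular momentum even in vacuum \cite{HuaSchWan}. The data will therefore now be invariant under a rotational Killing vector $m=\partial/\partial\phi$. The setting is the usual one for Dain's inequality: $\Sigma$ is maximal, complete and simply connected, with one asymptotically flat end and a second end, inside the black hole, which is asymptotically flat or cylindrical. Then $\Sigma=\mathbb{R}^3\setminus\{0\}$ and the metric has Brill's form \cite{Bri,Chr}
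\be
g=e^{2\alpha-2U}(d\rho^2+dz^2)+X\,(d\phi+A_\rho d\rho+A_zdz)^2,\qquad X=\rho^2e^{-2U}.
\ee
Put $\rho=r\sin\theta$ and $z=r\cos\theta$. In this section gradients of functions and norms of forms on the half-plane $\rho>0$ refer to the flat metric $d\rho^2+dz^2$. The semicircle of radius $r$, oriented by increasing $\theta$, is denoted by $\Gamma_r$, and $dl=r\,d\theta$.

The following standard facts, collected in \cite[sections 1 and 2]{KhuWei}, are all that is needed. The function $\alpha$ vanishes on the axis, $U\to0$ at infinity, and $\alpha$, $r\nabla\alpha$ and $r\nabla U$ are bounded. The formula for the scalar curvature and the condition $R\ge0$ give
\be
(\partial_\rho^2+\partial_z^2)\,\alpha\le\frac2\rho\nabla\cdot(\rho\nabla U),
\label{alphaeq}
\ee
and Brill's mass formula gives
\be
M\ge\frac14\int\rho\,d\rho\,dz\left(|\nabla U|^2+\tfrac12e^{2\alpha-2U}R\right).
\label{Brill}
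\ee

First the angular momentum must be defined. To an axi-symmetric vector field $Y$ associate the 1-form $\hat Y$ on the half-plane whose integral along a curve is the flux of $Y$ through the corresponding surface of revolution. In a right-handed orthonormal coframe $\eta^1,\eta^2,\eta^3$, with $\eta^3$ along $m$,
\be
\hat Y=2\pi\sqrt X\,(Y_1\eta^2-Y_2\eta^1),\qquad d\hat Y=2\pi\sqrt X\,(\nabla_iY^i)\,\eta^1\wedge\eta^2 .
\ee
Hence $\hat\bD=4\pi\,dq$ and $\hat\bB=4\pi\,dp$ for functions $q$ and $p$ which vanish on the upper half of the axis. Let $\omega=\hat Y/8\pi$ for $Y_i=K_{ij}m^j$. The momentum constraint gives
\be
d\omega=\tfrac12X\,(\bD\times\bB)_3\,\eta^1\wedge\eta^2=2\,dq\wedge dp .
\label{domega}
\ee
All these 1-forms vanish along the axis, and so
\be
J=\int_{\Gamma_r}\omega+\int_{\Gamma_r}(p\,dq-q\,dp)
\label{J}
\ee
is independent of $r$, just as in Maxwell theory \cite{ChrCos,KhuWei}. The first term is the Komar integral. The second tends to zero as $r\to\infty$ if the leading terms of $\bD$ and $\bB$ are Coulomb fields, and $J$ is then the ADM angular momentum.

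Using $K_{ij}K^{ij}\ge2(K_{13}^2+K_{23}^2)$ in (\ref{Constraints}), the bound (\ref{Brill}) becomes
\be
M\ge\frac14\int w\,\rho\,d\rho\,dz,\qquad
w=|\nabla U|^2+\frac{16|\omega|^2}{X^2}+2e^{2\alpha-2U}\eps .
\label{w}
\ee
In Maxwell theory $\alpha$ drops out of the last term when the fields are expressed through $q$ and $p$. Here it does not, and it will have to be estimated separately.

The plan is to evaluate (\ref{J}) on a well chosen semicircle. Define $f\ge0$ by
\be
f(r)^2=\int_{\Gamma_r}w\,\rho\,dl,\qquad\hbox{so that}\qquad\int_0^\infty f^2dr\le4M ,
\ee
and put $f=0$ for $r\le0$. Let $f^*(r)$ be the supremum of the averages of $f$ over intervals centred at $r$. Two properties of this maximal function will be used \cite[chapters I and III]{Ste}: $\int f^{*2}\le C\int f^2$, and the convolution of $f$ with a non-negative even kernel which decreases away from the origin is at most $f^*$ times the integral of the kernel. Take any length $\ell\ge M$. By the first property there is a radius $r$ between $\ell$ and $2\ell$ at which
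\be
f(r)\le f^*(r)\le C\delta,\qquad \delta=\sqrt{M/\ell}\le1 .
\label{Good}
\ee
This radius is fixed from now on.

Consider first the function $U$. Its mean value $\bar U$ over coordinate spheres satisfies $|d\bar U/dr'|\le f(r')/r'$, so the Schwarz inequality gives $|\bar U(r)|\le2\sqrt{M/r}\le2\delta$. On $\Gamma_r$ one also has $\int(\partial_\theta U)^2\sin\theta\,d\theta\le f^2$, and hence
\be
|U(\theta)-U(\pi/2)|\le f\,|\log\tan(\theta/2)|^{1/2}\le f\sqrt\Lambda,\qquad\Lambda=\log\frac{2}{\sin\theta}.
\ee
Averaging this over the sphere shows that $|\bar U-U(\pi/2)|\le Cf$. Since $\Lambda\ge\log2$, it follows that $|U|\le C\delta\sqrt\Lambda$. Now $\Lambda e^{C\sqrt\Lambda}$ is bounded by a multiple of $e^\Lambda$, and so
\be
e^{2|U|}\le\frac{C}{\sin\theta},\qquad\big(e^{2|U|}-1\big)^2\le\frac{C\delta^2}{\sin\theta}\qquad\hbox{on }\Gamma_r .
\label{Ubound}
\ee

The next step is a lower bound for $\alpha$ which is uniform up to the axis. Fix a point $(\rho,z)$ of $\Gamma_r$. Let $d$ and $\bar d$ be the distances from it to $(\rho',z')$ and to $(-\rho',z')$. The Dirichlet Green function of the half-plane is
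\be
G=\frac{1}{4\pi}\log(1+\xi),\qquad\xi=\frac{4\rho\rho'}{d^2},\qquad1+\xi=\frac{\bar d^2}{d^2}.
\ee
Multiply (\ref{alphaeq}) by $G$ and integrate by parts over $r_1<r'<r_2$. There is no contribution from the axis, where $G=\alpha=0$. The contributions from the two semicircles are $O(r_1)$ and $O(1/r_2)$. In the limit one obtains
\be
\alpha(\rho,z)\ge2\int d\rho'dz'\,\rho'\,\nabla'(G/\rho')\cdot\nabla'U .
\label{alpharep}
\ee
The kernel is given by
\be
4\pi\rho'\,\nabla'\frac{G}{\rho'}=-\left(\log(1+\xi)-\frac{\xi}{1+\xi}\right)\frac{\nabla'\rho'}{\rho'}-\frac{2\xi}{1+\xi}\,\frac{\nabla'd}{d}.
\label{Kernel}
\ee
Since $\log(1+\xi)\le\xi/\sqrt{1+\xi}$, the bracket lies between $0$ and $\xi^2(1+\xi)^{-3/2}$. Using $\rho\le\bar d$, the norm of (\ref{Kernel}) is therefore at most $24\rho\rho'/(d\,\bar d^2)$. Apply the Schwarz inequality to (\ref{alpharep}) on each semicircle $\Gamma_{r'}$, and write $t=|r-r'|$. One has $\bar d\ge\max(\rho,\rho',t)$, and the integral of $d^{-2}$ around the whole circle is $2\pi r'/|r^2-r'^2|\le2\pi/t$. Thus
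\be
\begin{split}
-\alpha(\rho,z)&\le C\int_0^\infty dr'f(r')\left(\int_{\Gamma_{r'}}\frac{\rho^2\rho'}{d^2\,\bar d^4}\,dl'\right)^{1/2}\\
&\le C\int_0^\infty dr'\,\frac{\rho\,f(r')}{t^{1/2}\max(\rho,t)^{3/2}} .
\end{split}
\ee
The last kernel decreases with $t$, and its integral over the whole line is $6$ for every $\rho$. The second property of $f^*$ now gives
\be
\alpha\ge-Cf^*(r)\ge-C\qquad\hbox{on }\Gamma_r .
\label{alphabound}
\ee

The two terms of (\ref{J}) can now be estimated. For the first, introduce the Lipschitz function $h=\min(1,e^{2U})$. Since $e^{2U}=\rho^2/X$, equations (\ref{DEC}) and (\ref{domega}) give $h|d\omega|\le\frac12\rho^2e^{2\alpha-2U}\eps$. Also
\be
|dh\wedge\omega|\le2\rho^2|\nabla U|\frac{|\omega|}{X}\le\frac{\rho^2}{4}\left(|\nabla U|^2+\frac{16|\omega|^2}{X^2}\right).
\ee
Adding these shows that $|d(h\omega)|\le\rho^2w/4$. Apply Stokes' theorem between $\Gamma_{r_1}$ and $\Gamma_r$. The inner boundary term is at most $\frac14\int\rho^2\sqrt w\,dl\le Cr_1^2f(r_1)$, which tends to zero along a sequence $r_1\to0$ because $f$ is square integrable. So by (\ref{w})
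\be
\Big|\int_{\Gamma_r}h\,\omega\Big|\le rM .
\label{J1}
\ee
For the remainder, $(1-h)X\le\rho^2(e^{2|U|}-1)$, and therefore (\ref{Good}) and (\ref{Ubound}) give
\be
\Big|\int_{\Gamma_r}(1-h)\,\omega\Big|\le\frac{f(r)}{4}\left(\int_{\Gamma_r}\rho^3\big(e^{2|U|}-1\big)^2dl\right)^{1/2}\le Cr^2\delta^2\le CM\ell .
\label{J2}
\ee

For the second term, note that along $\Gamma_r$ the point $(q,p)$ traces a plane curve which starts at the origin and has length
\be
I=\frac{r^2}{2}\int_0^\pi d\theta\,\sin\theta\;e^{\alpha-2U}\sqrt{D_n^2+B_n^2}\,.
\ee
Hence $|\int(p\,dq-q\,dp)|\le I^2$. By (\ref{Normal}), (\ref{Growth}) and the definition of $w$,
\be
e^{\alpha-2U}\sqrt{D_n^2+B_n^2}\le e^{-U}\sqrt{2w}+\tfrac12b\,e^{-\alpha}w .
\ee
Use the Schwarz inequality and (\ref{Ubound}) for the first term on the right, and (\ref{alphabound}) for the second. This gives $I\le C(rf+bf^2)\le C(\ell\delta+b\delta^2)$. Combining this with (\ref{J1}) and (\ref{J2}),
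\be
|J|\le C\left(M\ell+\frac{b^2M^2}{\ell^2}\right)\qquad\hbox{for every }\ell\ge M .
\ee
It remains to choose $\ell$ to be the larger of $M$ and $(b^2M)^{1/3}$. {\em Thus in any theory satisfying (A) and (B), axi-symmetric maximal data with two ends as above obey}
\be
|J|\le C\left(M^2+b^{2/3}M^{4/3}\right),
\label{JM}
\ee
{\em whatever their charges.} Convexity entered only through (\ref{Growth}), so the result holds in any theory satisfying (A) and that inequality.

\section{Born-Infeld Theory}

For the Born-Infeld Lagrangian, normalized as in \cite{Ras},
\be
\eps=\frac{1}{b^2}\left(\sqrt{1+b^2(\bD^2+\bB^2)+b^4|\bD\times\bB|^2}-1\right),\qquad
\sigma=\frac{1+b^2\eps}{1+b^2\bB^2}.
\ee
Conditions (A) and (B) hold, and (\ref{Growth}) follows from $x^2+y^2=2V+b^2V^2$. With $Z^2=Q^2+P^2$, the results of section~3 are
\be
M\ge\frac{r_+}{2}+\frac{1}{b^2}\int_{r_+}^\infty dr\left(\sqrt{r^4+b^2Z^2}-r^2\right),\qquad r_+^2\ge Z^2-\frac{b^2}{4}.
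\ee

The rest of this section shows that the second term of (\ref{JM}) is needed. The idea is suggested by (\ref{J}). Electric and magnetic fluxes of size $q$ which leave the horizon and return to it carry no charge, but can carry angular momentum $J\sim q^2$. In Maxwell theory they cost an energy of order $q^2/r_+$. In Born-Infeld theory they can be led out to the radius $\sqrt{bq}$ at a cost of order $q^{3/2}/\sqrt b$, however small the horizon. Exact solutions of the constraints will now be constructed along these lines, using the conformal method with the inversion symmetry of Bowen and York \cite{BowYor}.

Reversing $\bB$ and $K_{ij}$ changes the sign of $J$, so let $J>0$ be given. Take $(b^2J)^{1/4}$ as the unit of length. Then $b=1/\beta$ and $J=\beta^2$, where the pure number $\beta=(J/b^2)^{1/4}$ will be assumed small. Fix a smooth function $\chi(r)$ equal to $1$ for $r\le\frac12$ and to $0$ for $r\ge1$, and put
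\be
q=\beta\chi\sin^2\theta,\qquad p=\tfrac{15}{16}\beta\chi\sin^2\theta\cos\theta .
\ee
On flat space define
\be
\tilde\bD=2\nabla q\times\nabla\phi,\qquad\tilde\bB=2\nabla p\times\nabla\phi,\qquad
\tilde K_{\hat r\hat\phi}=\tilde K_{\hat\phi\hat r}=\frac{15}{4}\beta^2(1-\chi^2)\frac{\sin^3\theta}{r^3},
\label{Seed}
\ee
the other orthonormal components of $\tilde K$ being zero. These fields are smooth for $r>0$, $\tilde\bD$ and $\tilde\bB$ are divergence free, and $\tilde K$ is traceless. The vectors $\partial^j\tilde K_{ij}$ and $2\tilde\bD\times\tilde\bB$ both point in the $\phi$ direction, with component $-\frac{15}{2}\beta^2\chi\chi'r^{-3}\sin^3\theta$. It follows that
\be
g_{ij}=\psi^4\delta_{ij},\qquad K_{ij}=\psi^{-2}\tilde K_{ij},\qquad D^i=\psi^{-6}\tilde D^i,\qquad B^i=\psi^{-6}\tilde B^i
\ee
satisfy all but the first of the constraints (\ref{Constraints}), for any $\psi>0$. The charges vanish. Moreover
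\be
\omega=\tfrac{15}{16}\beta^2(1-\chi^2)\sin^5\theta\,d\theta,\qquad
p\,dq-q\,dp=\tfrac{15}{16}\beta^2\chi^2\sin^5\theta\,d\theta ,
\ee
so that (\ref{J}) gives $J=\beta^2$ as required. This is the ADM angular momentum, since there is no electromagnetic field for $r\ge1$.

The remaining constraint is
\be
-\Delta\psi=S(x,\psi)\equiv\tfrac18\psi^{-7}|\tilde K|^2+\tfrac12\beta^2\psi^5\Big(\sqrt{1+|v|^2}-1\Big),
\label{Lich}
\ee
where $\Delta$ is the flat Laplacian and
\be
v=\big(\psi^{-4}\tilde\bD/\beta,\ \psi^{-4}\tilde\bB/\beta,\ \psi^{-8}\tilde\bD\times\tilde\bB/\beta^2\big)
\ee
does not depend on $\beta$. For $r\le\frac12$ both fields are radial, so $\tilde\bD\times\tilde\bB$ vanishes and, at fixed $\psi$, $v$ is homogeneous of degree $-2$ in $x$. Since $\sqrt{1+|v|^2}-1$ has Lipschitz constant $1$ and vanishes at $v=0$, one finds
\be
S\ge0,\qquad S+|\partial_\psi S|+r|\partial_xS|\le\frac{C\beta^2}{r^2(1+r)^4}\qquad\hbox{for }1\le\psi\le6 .
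\label{Sbound}
\ee
This is where the non-linearity is used: in Maxwell theory $S$ would grow like $r^{-4}$.

Let $\beta^4\le a\le\frac18$. Equation (\ref{Lich}) will be solved on $r\ge a$ with $\psi\to1$ at infinity and with $\partial_r(\sqrt r\,\psi)=0$ at $r=a$, which makes that sphere minimal. Writing $\psi=1+a/r+u$, the method of images gives the integral equation
\be
u(x)=\frac{1}{4\pi}\int_{|y|\ge a}d^3y\left(\frac{1}{|x-y|}+\frac{a}{|y|\,|x-y^*|}\right)S\big(y,\psi(y)\big),
\label{Integral}
\ee
where $y^*=a^2y/|y|^2$. The second term of the kernel is no larger than the first, and
\be
\frac{1}{4\pi}\int_{|y|\ge a}\frac{d^3y}{|x-y|\,|y|^2(1+|y|)^4}=\int_a^\infty\frac{ds}{(1+s)^4\max(s,|x|)}\le1+\log\frac1a .
\ee
By (\ref{Sbound}), the right hand side of (\ref{Integral}) and its Lipschitz constant in the supremum norm are therefore at most $C\beta^2\log(1/\beta)$ on the set of continuous functions with $0\le u\le1$. For small $\beta$ it is a contraction of this set. Its fixed point is unique, hence axi-symmetric, and satisfies $0\le u\le C\beta^2\log(1/\beta)$. When written in terms of $x/a$ the contraction depends continuously on $a$, by (\ref{Sbound}), and hence so does the fixed point.

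Extend the data to $0<r<a$ using the inversion $x\mapsto x^*$, pulling back the metric and the two flux 2-forms and taking minus the pull-back of $K_{ij}$. Thus $\psi(x)=(a/r)\psi(x^*)$. In the shell $2a^2\le r\le\frac12$ the fields are still given by (\ref{Seed}), and the boundary condition makes $\psi$ a $C^1$ solution of (\ref{Lich}) there. It is smooth by elliptic regularity. The result is a complete solution of the constraints with two asymptotically flat ends, of the kind considered in section~4.

To locate the horizon, apply the interior $L^p$ and Schauder estimates \cite{GilTru} to $u$ on balls of radius $r/2$, using (\ref{Sbound}). They give
\be
|u|+r|\partial u|+r^2|\partial^2u|\le C\beta^2\log(1/\beta)\qquad\hbox{for }r\ge a .
\label{C2}
\ee
The mean curvature of a coordinate sphere has the sign of
\be
2\sqrt r\,\partial_r(\sqrt r\,\psi)=\Big(1-\frac ar\Big)+(u+2r\partial_ru).
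\ee
The second bracket vanishes at $r=a$, so by (\ref{C2}) its modulus is at most $C\beta^2\log(1/\beta)$ times the first. For small $\beta$ all the spheres $r>a$ therefore have positive mean curvature. By the maximum principle, applied at a point where $r$ is greatest, the region $r\ge a$ contains no compact minimal surface other than its boundary. So this region satisfies the hypotheses of section~3.

On the horizon $\psi=2+u$, so $4a\le r_+\le5a$ for small $\beta$. As $a$ varies, $r_+$ therefore takes every value between $\beta^3$ and $\frac12$. The mass is read off from (\ref{Integral}) at large $r$:
\be
M=2a+\frac{1}{2\pi}\int_{|y|\ge a}d^3y\Big(1+\frac{a}{|y|}\Big)S\le\frac{r_+}{2}+C\beta^2 .
\ee
Restoring the units gives the following result. {\em There is a pure number $\beta_0>0$ such that, whenever $0<|J|\le\beta_0^4b^2$ and $|J|/b\le r_+\le\frac12(b^2|J|)^{1/4}$, Einstein-Born-Infeld theory has smooth axi-symmetric maximal data with $Q=P=0$, angular momentum $J$, a connected horizon of area $4\pi r_+^2$ and}
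\be
M\le\frac{r_+}{2}+C\,\frac{|J|^{3/4}}{\sqrt b}.
\label{Example}
\ee

Choosing $r_+=|J|^{3/4}/\sqrt b$ gives $M\le C|J|^{3/4}/\sqrt b$, so that $|J|/M^2\to\infty$ as $J\to0$. For $|J|\ge\beta_0^4b^2$ one has instead the extreme Kerr data, with $M=\sqrt{|J|}$. Together with (\ref{JM}), this shows that the infimum $M_{\min}(J)$ of the mass over all Born-Infeld data of section~4 satisfies
\be
\frac1C\le\frac{M_{\min}(J)}{\min\big(|J|^{1/2},\,|J|^{3/4}/\sqrt b\,\big)}\le C\qquad\hbox{for all }J\ne0 .
\ee
Thus (\ref{JM}) is optimal at every scale, apart from the constant.

Now fix the ratio $j=8\pi|J|/\cA$, with $0<j\le1$. The Kerr black hole with this area and angular momentum solves the Einstein-Born-Infeld equations and has mass $\frac12r_+\sqrt{1+j^2}$. For small $r_+/b$ the conditions for (\ref{Example}) are met, and it gives data with the same $\cA$, $J$, $Q$ and $P$ but with
\be
M\le\frac{r_+}{2}\left(1+C\sqrt{r_+/b}\right).
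\ee
So for every $j$, sufficiently small Kerr black holes fail to minimize the mass. The obvious rotating generalization of (\ref{Finite}) is therefore false.

This has a heuristic consequence for the dynamics. In axi-symmetry $J$ is conserved, while radiation can only lower the mass, so data with $|J|>M^2$ should be unable to settle down to a Kerr black hole. Whether they approach a new stationary state, perhaps related to the uncharged configurations of \cite{HalHenKub}, or develop a singularity outside the horizon, is not decided here.

\section{Smarr's Formula}

For stationary black holes the First Law also has an exact finite counterpart, and for this (A) and (B) are not needed. Consider a stationary axi-symmetric black hole with a connected non-degenerate horizon. Assume, as in \cite{BokJurSmo}, that it is circular:
\be
ds^2=-N^2dt^2+X(d\phi-\varpi\,dt)^2+\gamma,\qquad F_{t\phi}=\star F_{t\phi}=0 .
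\ee
Here $\gamma$ is a metric on a two-dimensional region bounded by the horizon and the two halves of the axis. At infinity let $N=1-M/r+O(r^{-2})$ and $g_{ij}=(1+2M/r)\delta_{ij}+O(r^{-2})$, with the corresponding decay of derivatives.

Gulin and Smoli\'c \cite{GulSmo} found the correction to Smarr's formula as a volume integral of the trace of the energy-momentum tensor. In terms of the spacetime scalar curvature $R^{(4)}$ their result is
\be
M=\frac{\kappa\cA}{4\pi}+2\Omega_HJ+\Phi_HQ+\Psi_HP-\frac{1}{16\pi}\int_\Sigma NR^{(4)}dV .
\label{GS}
\ee
In \cite{BarOrt} the last term is written as a surface integral by introducing an auxiliary field dual to the coupling constant. It can in fact be evaluated in terms of the metric on the boundary alone.

Let $W=N\sqrt X$. Any circular metric satisfies $\Delta_\gamma W=-W(R^t{}_t+R^\phi{}_\phi)$. In non-linear electrodynamics the traceless part of the Ricci tensor is $2\sigma(F_{\mu\lambda}F_\nu{}^\lambda-\frac14g_{\mu\nu}F^2)$. Its trace over the $t$ and $\phi$ directions vanishes, because every non-zero component of $F_{\mu\nu}$ has exactly one index in those directions. Hence
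\be
\Delta_\gamma W=-\tfrac12WR^{(4)} ,
\ee
and the last term of (\ref{GS}) is one quarter of the outward flux of $\nabla W$ through the boundary of the two-dimensional region.

On the horizon $|\nabla N|=\kappa$, and the flux is $-\kappa\cA/2\pi$. On the axis $|\nabla\sqrt X|=1$, and the flux is $-\int N\,dl$, where $dl$ is now proper length. Through a large semicircle the flux is $2r+O(r^{-1})$, since $W=r\sin\theta\,(1+O(r^{-2}))$. Define
\be
\lambda=\lim_{r\to\infty}\left(r+M-\frac12\int N\,dl\right),
\ee
where the integral runs along both halves of the axis from the horizon to the radius $r$, and $r+M$ is asymptotically the area radius. The last term of (\ref{GS}) is then $\frac12(\lambda-M)-\kappa\cA/8\pi$. {\em So for every Lagrangian}
\be
3M=\frac{\kappa\cA}{4\pi}+4\Omega_HJ+2\Phi_HQ+2\Psi_HP+\lambda .
\label{Smarr}
\ee

For the static solution (\ref{Static}), $N\,dl=dr$ and $\lambda=r_+$. In that case a generalized Smarr law was obtained by a scaling argument in \cite{DiaRub}, and (\ref{Smarr}) is its extension to rotating black holes. For the Kerr-Newman solution $\lambda$ is the Boyer-Lindquist radius of the horizon. The integral of $N$ along an axis is known from the study of conical defects as the thermodynamic length \cite{AppGreKub,KrtZel}.

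\section{Inclusion of Scalar Fields}

Finally, consider the more general Lagrangians of \cite{Ras},
\be
L_F=-2\,\mathcal{G}_{ab}\nabla_\mu\varphi^a\nabla^\mu\varphi^b+\widetilde L_F(F_{\mu\nu},\varphi^a),
\ee
with a positive target space metric $\mathcal{G}_{ab}$. Suppose that for each value of the scalars the function $\eps$ obtained from $\widetilde L_F$ is smooth for all $\bD$ and $\bB$, is non-negative at zero field, and has $\sigma>0$. Then (\ref{Normal}) and (\ref{DEC}) hold at each point as before. Suppose also that
\be
V(\varphi;x,y)\ge V_0(x,y)\qquad\hbox{for all }\varphi,
\ee
where $V_0$ is convex.

The kinetic terms only increase $R$, so (\ref{Jensen}) and the inequality (\ref{Finite}) hold with $V_0$ in place of $V$. Axi-symmetric scalars have no momentum density along $m$, so (\ref{domega}) is unchanged, and (\ref{JM}) holds if $V_0$ satisfies (\ref{Growth}).

If $V(\varphi_\infty;x,y)=V_0(x,y)$, the mass bound is attained by the static black hole with the scalars frozen at their asymptotic values $\varphi^a_\infty$. Comparison with frozen scalars was proposed for quadratic Lagrangians by Gibbons \cite{Gib}. For other values of $\varphi^a_\infty$ the bound remains true but need not be sharp, and a finite form of the scalar charge term in the First Law is not obtained by this method.

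\end{document}
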